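\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\newcommand{\Depth}{\operatorname{depth}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title{The Depth of Unmixed Binomial Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

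\begin{abstract}
We compute the depth of $R/\cJ_G$ for every graph $G$ whose binomial edge ideal $\cJ_G$ is unmixed. The answer is read from the cut sets of $G$ and does not depend on the field. For an arbitrary connected graph, the same construction gives an upper bound for the depth that refines the vertex-connectivity bound of Banerjee and N\'u\~nez-Betancourt. We also show that no formula independent of the field can hold for all graphs.
\end{abstract}

\subjclass[2020]{13C15, 13C14, 05C40, 05E40}
\keywords{Binomial edge ideals, depth, cut sets, vertex connectivity}
\maketitle

\section{Introduction}

Let $G$ be a simple graph on $[n]$, let $K$ be a field, and let $R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The binomial edge ideal $\cJ_G\subseteq R$ was defined in \cite{HHHKR} and \cite{Oh}. A recurring problem is to read the homological invariants of $R/\cJ_G$ from the way $G$ falls apart when vertices are removed. Write $c(S)$ for the number of components of $G\sm S$, and call $S$ a \emph{cut set} if each of its vertices has neighbors in at least two of these components. The cut sets index the minimal primes of $\cJ_G$, so they determine the dimension. For $G$ connected, $\cJ_G$ is unmixed exactly when $c(S)=|S|+1$ for every cut set, and then the dimension is $n+1$.

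The depth is harder to describe. For $G$ connected and not complete, Banerjee and N\'u\~nez-Betancourt \cite{BN} proved that
\begin{equation}\label{EqBN}
\Depth(R/\cJ_G)\leq n-\kappa(G)+2,
\end{equation}
where $\kappa(G)$ is the vertex connectivity. They also proved that $G$ has toughness $\frac12$ if $R/\cJ_G$ is Cohen-Macaulay. A general lower bound for the depth was found in \cite{RSK}, and the possible values are studied further in \cite{JS,HS}. Exact combinatorial formulas are known for particular families, such as generalized block graphs \cite{KS}. \`Alvarez Montaner \cite{AM} described the local cohomology of $R/\cJ_G$ through the topology of a poset of prime ideals.

The toughness theorem has since been strengthened to a characterization. Settling their conjecture from \cite{BMS22}, Bolognini, Macchia, and Strazzanti \cite{BMS26} recently proved that $R/\cJ_G$ is Cohen-Macaulay if and only if $G$ is \emph{accessible}. This means that $\cJ_G$ is unmixed and that each nonempty cut set remains a cut set after a suitable vertex is dropped.

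That result decides whether the depth in the unmixed case equals $n+1$. Our main theorem computes the depth. It uses the following notion.

\begin{definition}\label{DefPair}
Let $S$ be a cut set of $G$ and let $T\subseteq S$. Let $X_1,\ldots,X_r$ be the inclusion-minimal sets $X\subseteq S\sm T$ with $c(T\cup X)>c(T)$, and put $r(T,S)=r$. The pair $(T,S)$ is \emph{irredundant} if
\begin{enumerate}
\item[(a)] each vertex of $T$ has neighbors outside $S$ in two different components of $G\sm T$;
\item[(b)] $X_1\cup\cdots\cup X_r=S\sm T$, and each $X_i$ has a vertex lying in no other $X_j$.
\end{enumerate}
\end{definition}

If $\cJ_G$ is unmixed, then (a) only says that $T$ is a cut set, and the sets $T\cup X_i$ are the minimal cut sets that properly contain $T$ and lie in $S$ (Lemmas \ref{LemTight} and \ref{LemAtom}). In this case the definition refers only to the family of cut sets.

\begin{theoremx}[see Theorem \ref{ThmUnmixed}]\label{MainA}
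Let $G$ be a connected graph on $[n]$ such that $\cJ_G$ is unmixed. Then, over every field,
$$
\Depth(R/\cJ_G)=n+1-\max\{|S\sm T|-r(T,S):(T,S)\text{ is irredundant}\}.
$$
\end{theoremx}

Depth is additive over the components of $G$, so this covers all unmixed binomial edge ideals. The case in which the maximum is zero gives a new proof of the theorem of \cite{BMS26}, and hence of the toughness theorem (Corollary \ref{CorCM}). One of the two inequalities needs no unmixedness.

\begin{theoremx}[see Theorem \ref{ThmBound}]\label{MainB}
Let $G$ be a connected graph on $[n]$. For every irredundant pair $(T,S)$,
$$
\Depth(R/\cJ_G)\leq n-|S|+c(T)+r(T,S).
$$
\end{theoremx}

Inequality \eqref{EqBN} is the case in which $T=\varnothing$ and $S$ is a smallest disconnecting set. One would like to remove the unmixedness hypothesis from Theorem \ref{MainA}, perhaps with a more elaborate invariant of the graph. This cannot be done.

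\begin{theoremx}[see Example \ref{ExRP}]\label{MainC}
There is a chordal graph $G$ on $17$ vertices such that $\Depth(R/\cJ_G)$ is $15$ in characteristic $2$ and $16$ in every other characteristic.
\end{theoremx}

In particular, the projective dimension of $\cJ_G$ can depend on the characteristic, which was left open in \cite[Section 5]{BMSW}.

All three theorems rest on a formula for the depth in terms of the vertex sets whose removal splits the remaining graph in a prescribed way (Theorem \ref{ThmFormula}). It is close in spirit to \cite{AM}. As in \cite{BMRS25,BMS26}, we reach it through the generic initial ideal computed in \cite{CDG}. Most of the work lies in Proposition \ref{PropCritical}, which shows that in the unmixed case the extremal term of this formula comes from a cut set. Two further devices are adapted from the proof of \cite[Theorem 2.3]{BMS26}. One is the choice of a counterexample with few vertices and many edges. The other is the use of a minimal separator to show that a component is unmixed.

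\section{Background}

This section fixes notation and collects the results that we quote.

\subsection{Graph terminology}
All graphs are finite and simple, and a set of vertices is identified with the subgraph that it induces. We write $c_H(S)$ for the number of components of $H\sm S$, and $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. A component of $H\sm S$ is \emph{full} if every vertex of $S$ has a neighbor in it. A set with two full components is a cut set. To \emph{complete} a set of vertices is to add all missing edges between them.

A set $Z$ \emph{separates} a set $B$, or is a \emph{$B$-separator}, if $Z\cap B=\varnothing$ and $B$ meets at least two components of $H\sm Z$. If $Z$ is a minimal $B$-separator, then every component that meets $B$ is full. The words minimal and maximal refer to inclusion.

\subsection{Binomial edge ideals}
The ideal $\cJ_G$ is generated by the binomials $x_iy_j-x_jy_i$, where $\{i,j\}$ is an edge of $G$. Its minimal primes correspond to the cut sets, the empty set included. The prime of $S$ has dimension $n-|S|+c(S)$ \cite[Section 3]{HHHKR}. We call $G$ an \emph{unmixed graph} if it is connected and $\cJ_G$ is unmixed. For $G$ connected, this means that $c(S)=|S|+1$ for every cut set $S$.

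\begin{theorem}[{\cite[Theorem 3.1]{CDG} and \cite[Corollary 2.7]{CV}}]\label{ThmGin}
Let $I_G\subseteq R$ be generated by the monomials $x_ix_jy_{a_1}\cdots y_{a_s}$, where $i,a_1,\ldots,a_s,j$ is a path in $G$ with $i\neq j$ and $s\geq0$. Then $\Depth(R/\cJ_G)=\Depth(R/I_G)$.
\end{theorem}

Indeed, we may extend $K$ to an infinite field. The first reference then shows that $I_G$ is the multigraded generic initial ideal of $\cJ_G$. The second shows that passing to a squarefree initial ideal preserves depth.

\subsection{Homology of families of sets}
Let $\cF$ be a family of finite sets that is the difference of two simplicial complexes. We write $H_k(\cF)$ for its relative homology over $K$, with a set $F$ placed in degree $|F|$. Thus $H_k(\Lambda)=\widetilde H_{k-1}(\Lambda;K)$ for a simplicial complex $\Lambda$. We put
$$h(\cF)=\max\{k:H_k(\cF)\neq0\},$$
and $h(\cF)=-\infty$ if $\cF$ is acyclic. The following standard facts are used freely.
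\begin{enumerate}
\item A subfamily that is closed downward in $\cF$ gives a subcomplex, and its complement gives the quotient. We say that $\cF$ is \emph{filtered} by a list of disjoint pieces if their union is $\cF$ and every initial union is closed downward. Then $H_k(\cF)\neq0$ forces $H_k\neq0$ for some piece.
\item For families on disjoint ground sets, the join $\cF*\cF'=\{F\cup F':F\in\cF,\ F'\in\cF'\}$ satisfies the K\"unneth formula. In particular, $h(\cF*\cF')=h(\cF)+h(\cF')$.
\item A \emph{cone}, that is, a family closed under adding and removing a fixed element, is acyclic.
\item Taking complements in a set of size $n$ changes $\dim H_k$ into $\dim H_{n-k}$.
\end{enumerate}

\begin{lemma}\label{LemPrivate}
Let $\Lambda$ consist of the subsets of a finite set that contain none of the subsets $Z_1,\ldots,Z_r$. Suppose that, for each $j\leq s$, some $z_j\in Z_j$ lies in no other $Z_i$. Then $\Lambda$ has the same homology as the family of its members that contain $\bigcup_{j\leq s}(Z_j\sm\{z_j\})$.
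\end{lemma}
\begin{proof}
Filter the other members $F$ by the first $j$ with $Z_j\sm\{z_j\}\not\subseteq F$. The $j$-th piece is a cone with apex $z_j$.
\end{proof}

\section{Graph connectivity and the depth of binomial edge ideals}

Here $G$ is an arbitrary graph on $[n]$. We obtain an exact formula for the depth and deduce Theorem \ref{MainB}.

\subsection{A formula for the depth}

\begin{definition}
A \emph{pattern} $\pi$ on $G$ is a set of pairwise disjoint nonempty sets of vertices, called \emph{blocks}. The vertices in the blocks are the \emph{terminals}, and $S_\pi$ is the set of the remaining vertices. We define
\begin{align*}
\Delta_\pi&=\{F\subseteq S_\pi:F\text{ separates no block}\},\\
\Gamma_\pi&=\{F\in\Delta_\pi:\text{distinct blocks lie in distinct components of }G\sm F\}.
\end{align*}
We write $\sigma\succeq\pi$ if every block of $\pi$ lies in a block of $\sigma$. If also $S_\sigma=S_\pi$, we call $\sigma$ a \emph{coarsening} of $\pi$. With $|\pi|$ the number of blocks, we put
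$$\gamma(\pi)=h(\Gamma_\pi)-|\pi|\quad\text{and}\quad\mu(\pi)=\max\{\gamma(\sigma):\sigma\succeq\pi\}.$$
The pattern $\pi$ is \emph{critical} if $\gamma(\pi)>-\infty$ and $\gamma(\sigma)<\gamma(\pi)$ for all $\sigma\succ\pi$. When the graph has to be specified, we write $\Delta_\pi(G)$, $\Gamma_\pi(G)$, $\gamma_G$, and $\mu_G$.
\end{definition}

\begin{theorem}\label{ThmFormula}
For every graph $G$ on $[n]$, we have $\Depth(R/\cJ_G)=n-\max_\pi\gamma(\pi)$.
\end{theorem}
\begin{proof}
Put $d=n-\max_\pi\gamma(\pi)$. A face of the Stanley-Reisner complex of $I_G$ is a pair $(A,U)$ of subsets of $[n]$, recording its $x$- and $y$-variables, such that no path with interior in $U$ joins two vertices of $A$. We use Theorem \ref{ThmGin} and Hochster's formula \cite[Theorem 5.3.8]{BH}. They show that the depth is the least $j$ such that, for some face $(A_0,W)$, the family of faces containing $(A_0,W)$ has $H_j\neq0$.

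Filter this family by $A$. If $v\in A\sm W$, then the piece of $A$ is a cone with apex $y_v$ (compare the proof of \cite[Theorem 1.2]{BMS26}). Hence we may replace the family by the subfamily $\Sigma$ of faces with $A_0\subseteq A\subseteq W\subseteq U$.

Now filter $\Sigma$ by the partition $\pi$ that the components of $U$ induce on $W$. The piece of $\pi$ is
$$\Sigma_\pi=\cA_\pi*\{[n]\sm F:F\in\Gamma_\pi\},$$
where $\cA_\pi$ consists of the sets $A$ with $A_0\subseteq A\subseteq W$ that meet each block at most once. The family $\cA_\pi$ is a join with one factor for each block, and each factor has homology only in degree $1$. So $\Sigma_\pi$ has no homology in degrees below $n-\gamma(\pi)$. Therefore the depth is at least $d$.

Conversely, choose $\pi$ with $n-\gamma(\pi)=d$. Let $W$ be its set of terminals, and let $A_0$ consist of one vertex from each block. Then $\cA_\pi=\{A_0\}$, so $H_d(\Sigma_\pi)\neq0$. No proper coarsening of $\pi$ occurs in $\Sigma$, so $\Sigma_\pi$ is closed upward in $\Sigma$. The other pieces have $H_{d-1}=0$. Thus $H_d(\Sigma)$ maps onto $H_d(\Sigma_\pi)$, and the depth is at most $d$.
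\end{proof}

\begin{remark}\label{RemPair}
Let $S$ be a cut set and let $T\subseteq S$ satisfy Definition \ref{DefPair}(a). Every vertex of $S$ has a neighbor outside $S$. Hence, for $F\subseteq S$, no component of $G\sm F$ is contained in $S$. Let $\pi$ be the pattern with blocks $C\sm S$, where $C$ runs over the components of $G\sm T$. Then $|\pi|=c(T)$, every member of $\Gamma_\pi$ contains $T$, and
$$\Gamma_\pi=\{T\}*\{F\subseteq S\sm T:F\text{ contains none of }X_1,\ldots,X_r\}.$$
If (b) holds as well, then Lemma \ref{LemPrivate} reduces $\Gamma_\pi$ to a single set of size $|S|-r$. In that case $\gamma(\pi)=|S|-r-c(T)$.
\end{remark}

\begin{theorem}\label{ThmBound}
Let $G$ be a connected graph on $[n]$. If $(T,S)$ is irredundant, then
$$\Depth(R/\cJ_G)\leq n-|S|+c(T)+r(T,S).$$
In particular, $\Depth(R/\cJ_G)\leq n-|X|+2$ for every minimal disconnecting set $X$.
\end{theorem}
\begin{proof}
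Combine Theorem \ref{ThmFormula} with Remark \ref{RemPair}. For the last claim, the pair $(\varnothing,X)$ is irredundant and $r(\varnothing,X)=1$.
\end{proof}

\subsection{Critical patterns}
The maximum in Theorem \ref{ThmFormula} is attained at a critical pattern. We record the properties of such patterns that are needed later.

\begin{lemma}\label{LemCrit}
Let $\pi$ be a pattern.
\begin{enumerate}
\item Some coarsening $\tau$ of $\pi$ has $h(\Gamma_\tau)\geq h(\Delta_\pi)$.
\item If $\pi$ is critical and $k=h(\Gamma_\pi)$, then $H_k(\Delta_\pi)\to H_k(\Gamma_\pi)$ is onto.
\item If $\Delta_\pi$ is not acyclic, then some critical $\sigma\succeq\pi$ has $h(\Delta_\sigma)-|\sigma|\geq h(\Delta_\pi)-|\pi|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\Delta_\pi$ is filtered by the families $\Gamma_\tau$, where $\tau$ runs over the coarsenings of $\pi$, and $\Gamma_\pi$ is the last piece. This gives (1). If $\pi$ is critical, then each proper coarsening has $h(\Gamma_\tau)<k-|\pi|+|\tau|\leq k-1$, which gives (2). For (3), choose $\sigma\succeq\pi$ maximal for $\succeq$ subject to $\gamma(\sigma)=\mu(\pi)$. Then $\sigma$ is critical, and (2) and (1) give $h(\Delta_\sigma)-|\sigma|\geq\mu(\pi)\geq h(\Delta_\pi)-|\pi|$.
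\end{proof}

\begin{definition}
A vertex $v$ is \emph{tied} to a block $B$ of $\pi$ if, whenever $F\subseteq S_\pi\sm\{v\}$ does not separate $B$, the vertex $v$ lies in the component of $G\sm F$ that contains $B$.
\end{definition}

Every neighbor of $B$ is tied to $B$. A tied vertex stays tied when we pass to a pattern $\sigma\succeq\pi$, or delete other vertices of $S_\pi$. If $v\in S_\pi$ is tied to two blocks, then it belongs to every member of $\Gamma_\pi$. If $\Gamma_\pi\neq\varnothing$, then a terminal tied to $B$ belongs to $B$.

\begin{lemma}\label{LemTied}
Let $v\in S_\pi$ be tied to a block.
\begin{enumerate}
\item If $\pi$ is critical and $k=h(\Gamma_\pi)$, then $H_k(\{F\in\Gamma_\pi:v\notin F\})=0$. Hence $H_k(\Gamma_\pi)$ embeds in $H_k(\{F\in\Gamma_\pi:v\in F\})$, and some member of $\Gamma_\pi$ contains $v$.
\item $\mu_G(\pi)\geq\mu_{G\sm\{v\}}(\pi)$.
\end{enumerate}
\end{lemma}
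\begin{proof}
Let $\pi+v$ be obtained by adding $v$ to the block. Then $\Gamma_{\pi+v}=\{F\in\Gamma_\pi:v\notin F\}$, which proves (1). For (2), let $\sigma\succeq\pi$ be a pattern on $G\sm\{v\}$. The quotient of $\Gamma_\sigma(G)$ by $\Gamma_{\sigma+v}(G)$ is $\{\{v\}\}*\Gamma_\sigma(G\sm\{v\})$. So if $H_j(\Gamma_\sigma(G\sm\{v\}))\neq0$, then $H_{j+1}(\Gamma_\sigma(G))\neq0$ or $H_j(\Gamma_{\sigma+v}(G))\neq0$.
\end{proof}

\section{Unmixed binomial edge ideals}

This section proves Theorem \ref{MainA}. Throughout it, $G$ is an unmixed graph.

\subsection{Cut sets of unmixed graphs}
We call a set $Z$ of vertices of a graph $H$ \emph{tight in $H$} if $c_H(Z)=|Z|+1$. For the first two parts of the next lemma, compare \cite[Lemma 3.1]{BMRS24} and \cite[Proposition 2.1]{BMS26}.

\begin{lemma}\label{LemTight}
Let $T$ be a cut set of $G$.
\begin{enumerate}
\item Every set $S$ has $c(S)\leq|S|+1$, with equality if and only if $S$ is a cut set.
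\item If $C$ is a component of $G\sm T$ and $Z\subseteq C$, then $c_C(Z)\leq|Z|+1$. A set $S\supseteq T$ is a cut set if and only if $S\cap C$ is tight in $C$ for every such $C$. In that case each $S\sm C$ is a cut set too.
\item If $S\supseteq T$ is a cut set, then $(T,S)$ satisfies Definition \ref{DefPair}(a).
\end{enumerate}
\end{lemma}
\begin{proof}
If $S$ is not a cut set, then we can drop a vertex from $S$ without lowering $c(S)$. Repeating this until we reach a cut set proves (1). Since $G\sm T$ has $|T|+1$ components, every $S\supseteq T$ satisfies
$$c(S)-|S|-1=\sum_C\bigl(c_C(S\cap C)-|S\cap C|-1\bigr).$$
Taking $S=T\cup Z$ shows that no summand is positive, and (2) follows. For (3), suppose that all neighbors of $t\in T$ outside $S$ lie in one component $C$. Then $t$ is adjacent to only one component of the complement of $S\sm C$, which contradicts (2).
\end{proof}

An \emph{atom over} a cut set $T$ is a set $M$, disjoint from $T$, such that $T\cup M$ is minimal among the cut sets that properly contain $T$.

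\begin{lemma}\label{LemAtom}
Let $T\subseteq S$ be cut sets. The atoms over $T$ contained in $S$ are the sets $X_1,\ldots,X_r$ of Definition \ref{DefPair}. A nonempty set $M$ is an atom over $T$ if and only if it lies in a component $C$ of $G\sm T$ and $C\sm M$ has $|M|+1$ components, all full.
\end{lemma}
\begin{proof}
Each $X_i$ is a minimal disconnecting set of one component $C$, so all components of $C\sm X_i$ are full. By Lemma \ref{LemTight}(3), $T\cup X_i$ is a cut set, and so $X_i$ is tight in $C$. A cut set $S'$ with $T\subsetneq S'\subseteq S$ has $c(S')>c(T)$, so it contains some $X_i$. This proves the first claim and the forward direction of the second. Conversely, if $M$ is as described, then $T\cup M$ is a cut set and no proper subset of $M$ disconnects $C$.
\end{proof}

In the next three lemmas, $M$ is an atom over $T$, $m=|M|$, and $C$ is the component of $G\sm T$ that contains $M$. The first lemma shows that the vertices of an atom have almost the same neighbors.

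\begin{lemma}\label{LemNbr}
Let $E$ be a component of $C\sm M$ and let $b\in M$.
\begin{enumerate}
\item At most one vertex of $M$ has a neighbor in $E\sm N(b)$.
\item If $u\in E\sm N(b)$ has a neighbor in $M$, then $u$ is adjacent to every vertex of $E\cap N(b)$.
\item Let $m\geq2$ and $a\in M$. There is at most one component $D$ of $C\sm M$ that has a subset $Z$ for which $T\cup\{a\}\cup Z$ is a cut set.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $U_0\subseteq E\sm N(b)$ and $U_1\subseteq E\cap N(b)$, with $|U_1|\leq1$ and no edge between $U_0$ and $U_1$. Put $I=N(U_0)\cap M$. Parts (1) and (2) follow once we show that $|I|+|U_1|\leq1$.

Start with the union of $G\sm(T\cup M\cup E)$, $\{b\}$, $U_0$, and $U_1$. As long as possible, add a vertex that is adjacent to at most one component of the current set. No components ever merge, and the complement of the final set is a cut set $S$. Each vertex of $I$ was adjacent to two components from the start, so $I\subseteq S$.

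The component $D$ of $G\sm S$ containing $b$ also contains $M\sm S$, the set $U_1$, and the $m$ components of $C\sm M$ other than $E$. It contains no vertex of $T$, because each such vertex is adjacent to a component of $G\sm T$ other than $C$. Hence $D\subseteq C$, and $D\sm M$ has at least $m+|U_1|$ components. Therefore
$$|S|+m+|U_1|\leq c(S\cup M)\leq|S\cup M|+1\leq|S|+m-|I|+1,$$
as required.

For (3), suppose that $Z_1\subseteq D_1$ and $Z_2\subseteq D_2$ are such subsets, with $D_1\neq D_2$. The graph $C\sm(Z_j\cup\{a\})$ has $|Z_j|+2$ components, and all but the one containing $M\sm\{a\}$ lie in $D_j$. Hence $c_C(Z_1\cup Z_2\cup\{a\})\geq|Z_1|+|Z_2|+3$, which contradicts Lemma \ref{LemTight}(2).
\end{proof}

\begin{lemma}\label{LemSep}
Suppose that $M$ separates a set $B\subseteq C$ in $C$. Let $Z\neq M$ be a minimal $B$-separator of $C$ that meets $M$, and assume that $M\sm Z$ lies in one component of $C\sm Z$. Then there are $a\in M$ and a component $E$ of $C\sm M$ meeting $B$ such that
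$$Z=\{a\}\cup(E\cap N(b))\quad\text{for every }b\in M\sm\{a\}.$$
\end{lemma}
\begin{proof}
By minimality, $M\not\subseteq Z$. Some component $D$ of $C\sm Z$ meets $B$ and avoids $M$. It is full, and it lies in a component $E$ of $C\sm M$. The vertices of $M\cap Z$ have neighbors in $D$, and those of $M\sm Z$ do not. By Lemma \ref{LemNbr}(1), $M\cap Z$ is a single vertex $a$, and $E\cap N(b)$ is the same for all $b\in M\sm\{a\}$. By Lemma \ref{LemNbr}(2), $E\cap N(b)\subseteq N(D)\cap C=Z$. Finally, $\{a\}\cup(E\cap N(b))$ cuts the rest of $E$ off from the rest of $C$. So it separates $B$, and it equals $Z$.
\end{proof}

The components of $G\sm T$ need not be unmixed. The following lemma is our substitute.

\begin{lemma}\label{LemSplit}
Let $m\geq2$. Suppose that every vertex of $T$ is adjacent to two components of $G\sm T$ other than $C$, or to two components of $C\sm M$. Then the graph $C'$ obtained from $C$ by completing $M$ is unmixed.
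\end{lemma}
\begin{proof}
Let $E_0,\ldots,E_m$ be the components of $C\sm M$. If $Z\subseteq E_i\cup M$ is a cut set of $C$, then the hypothesis makes $T\cup Z$ a cut set of $G$, so $Z$ is tight in $C$.

Let $S$ be a cut set of $C'$ and put $S_i=S\cap E_i$. Since $c_{C'}(S)\leq c_C(S)\leq|S|+1$, it suffices to show that $c_{C'}(S)\geq|S|+1$. If $M\subseteq S$, then each $M\cup S_i$ is a cut set of $C$, because $m\geq2$. So each $S_i$ is tight in $E_i$, and summing over $i$ gives the claim.

Otherwise, each component of $C'\sm S$ other than the one containing $M\sm S$ lies in some $E_i$. Let $e_i$ of them lie in $E_i$, and let $M_i$ be the set of their neighbors in $M$. Then $S\cap M=\bigcup_iM_i$. Moreover, $S_i\cup M_i$ is a cut set of $C$ whose removal leaves $e_i+1$ components. Hence $e_i=|S_i|+|M_i|$, and $c_{C'}(S)=1+\sum_ie_i\geq|S|+1$.
\end{proof}

By a \emph{clique atom} we mean an atom over $\varnothing$ that is a clique with at least two vertices.

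\begin{lemma}\label{LemUnion}
Any union $S$ of clique atoms is a cut set.
\end{lemma}
\begin{proof}
We use induction on the number of atoms. If $X$ is one of them, then each of the others lies in $X\cup E$ for some component $E$ of $G\sm X$. Suppose that, for some $X$, the set $S$ meets two components of $G\sm X$. Then $X\cup(S\cap E)$ is a cut set for every $E$ by induction, and Lemma \ref{LemTight}(2) shows that $S$ is a cut set. Otherwise, each $X$ has at least $|X|\geq2$ full components disjoint from $S$, and again $S$ is a cut set.
\end{proof}

\subsection{Critical patterns of unmixed graphs}
We come to the central step.

\begin{proposition}\label{PropCritical}
If $\pi$ is a critical pattern on an unmixed graph $G$, then $S_\pi$ is a cut set.
\end{proposition}

For the rest of this subsection, suppose that $(G,\pi)$ is a counterexample in which $G$ has the fewest vertices and, subject to that, the most edges. We will show that $S_\pi$ is a union of clique atoms. Let $B$ be any block of $\pi$. All $B$-separators in this subsection are taken inside $S_\pi$.

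We call a cut set $T\subseteq S_\pi$ \emph{settled} if its vertices are tied to $B$, the block $B$ lies in one component $C$ of $G\sm T$, and $S_\pi\sm C$ is a cut set. The empty set is settled. By Lemma \ref{LemTight}(2), so is every cut set contained in a settled one.

\begin{lemma}\label{LemSettled}
Let $T$ be settled, with $C$ as above. Then each vertex of $T$ is tied to two blocks, each block lies in one component of $G\sm T$, and the blocks in $C$ form a critical pattern $\pi_C$ on $C$.
\end{lemma}
\begin{proof}
Since $S_\pi\sm C$ is a cut set, each $t\in T$ is adjacent to a terminal outside $C$. So $t$ is tied to a block other than $B$. Hence $T$ lies in every member of $\Gamma_\pi\neq\varnothing$, and it separates no block. Now let $\sigma\succeq\pi_C$ be a pattern on $C$, and let $\sigma'=\sigma\cup(\pi\sm\pi_C)$. For the same reason, every member of $\Gamma_{\sigma'}$ contains $T$. Thus $\Gamma_{\sigma'}(G)=\Gamma_\sigma(C)*\cF$ for a family $\cF$ that does not depend on $\sigma$. The last claim follows.
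\end{proof}

\begin{lemma}\label{LemChain}
Let $Y$ be a $B$-separator that has two full components and whose vertices are tied to $B$. Then $Y$ contains a settled cut set $T$ and an atom $M$ over $T$ such that $|M|\geq2$ and $T\cup M$ separates $B$.
\end{lemma}
\begin{proof}
Let $T$ be a maximal settled subset of $Y$, and let $C\supseteq B$ be its component. Since $Y$ is a cut set and $Y\neq T$, it contains an atom $M$ over $T$. The vertices of $M$ are tied to $B$, so $M\subseteq C$. If $T\cup M$ separates $B$, then no member of $\Gamma_\pi$ contains $M$. So $|M|\geq2$ by Lemma \ref{LemTied}(1), and we are done.

Assume that $T\cup M$ does not separate $B$. We show that it is settled, contrary to the choice of $T$. Let $m=|M|$, and let $E_0\supseteq B$ and $E_1,\ldots,E_m$ be the components of $C\sm M$. No block meets two of them. Indeed, for $F\in\Gamma_\pi$, the component of such a block in $G\sm F$ would contain a vertex of $M$, and hence $B$. So $\pi_C$ is a union of patterns $\pi_i$ on the graphs $E_i$.

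The set $Y\sm(T\cup M)$ is nonempty, and it lies in $E_0$ because its vertices are tied to $B$. Hence the two full components of $G\sm Y$ lie in $E_0$, and $E_1,\ldots,E_m$ are further components of $G\sm Y$. For $J\subseteq M$, let $E_i^J$ be obtained from $E_i$ by completing $E_i\cap N(J)$.

\emph{Step 1: $E_i^J$ is unmixed for $i\geq1$.}
Let $Z$ be a cut set of $E_i^J$. If $E_i\cap N(J)\subseteq Z$, then $Z$ is a cut set of $E_i$, with the same components. Then $Y\cup Z$ is a cut set of $G$, so $Z$ is tight in $E_i$ and in $E_i^J$.

Otherwise, choose $z\in(E_i\cap N(J))\sm Z$. By Lemma \ref{LemNbr}(2), $z$ is adjacent in $E_i^J$ to every other vertex of $E_i\cap N(M)$. So the components of $C\sm Z$ are those of $E_i^J\sm Z$, except that the component of $z$ is enlarged by $C\sm E_i$. Thus $Z$ is a cut set of $C$. Every vertex of $T$ has a neighbor in $E_0$, so $T\cup Z$ is a cut set of $G$. Hence $Z$ is tight in $C$ and in $E_i^J$.

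\emph{Step 2: applying the minimality of $G$.}
Let $d=\gamma_C(\pi_C)$. For $I\subseteq M$ and a union $\sigma$ of patterns $\sigma_i$ on the graphs $E_i$, put $\Delta_\sigma^I=\{F\in\Delta_\sigma(C):F\cap M=I\}$ and $J=M\sm I$. By Lemma \ref{LemNbr}(2), any two vertices of $E_i\cap N(J)$ are adjacent or have a common neighbor in $J$. Therefore
\begin{equation}\label{EqJoin}
\Delta_\sigma^I=\{I\}*\Delta_{\sigma_0}(E_0^J)*\cdots*\Delta_{\sigma_m}(E_m^J).
\end{equation}
The families $\Delta_{\pi_C}^I$ filter $\Delta_{\pi_C}(C)$. By Lemma \ref{LemCrit}(2), we can fix $I$ with $h(\Delta_{\pi_C}^I)-|\pi_C|\geq d$. Put $\sigma_0=\pi_0$. For $i\geq1$, let $\sigma_i\succeq\pi_i$ be a critical pattern on $E_i^J$ given by Lemma \ref{LemCrit}(3). By \eqref{EqJoin},
$$h(\Delta_\sigma^I)-|\sigma|\geq d.$$
By Step 1 and the minimality of $G$, the set $S_i=S_{\sigma_i}$ is a cut set of $E_i^J$ for $i\geq1$. By Lemma \ref{LemTight}(2), it is then tight in $E_i$.

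\emph{Step 3: returning to $C$.}
Let $\sigma^+$ be obtained from $\sigma$ by adding $J$ to $B$. The vertices of $J$ are tied to $B$, so $\Delta_\sigma^I=\{I\}*\Delta_{\sigma^+}(C\sm I)$. By Lemma \ref{LemCrit}(1), some coarsening $\tau$ of $\sigma^+$ satisfies
$$h(\Gamma_\tau(C\sm I))\geq d+|\sigma|-|I|.$$
Let $L$ be the set of indices $i\geq1$ such that $E_i$ misses the block of $\tau$ containing $B$. Then $|\tau|\leq|\sigma|-(m-|L|)$. Let $I_1$ be the set of vertices of $M$ with a neighbor in $E_i\sm S_i$ for some $i\in L$. Removing $I_1\cup\bigcup_{i\in L}S_i$ from $C$ leaves at least $1+\sum_{i\in L}(|S_i|+1)$ components. So $|I_1|\geq|L|$ by Lemma \ref{LemTight}(2).

Adjacent terminals of $\tau$ lie in the same block, so $I_1\subseteq I$. Put $I_2=I\sm I_1$. Each vertex of $I_1$ is tied to two blocks of $\tau$, so $\Gamma_\tau(C\sm I_2)=\{I_1\}*\Gamma_\tau(C\sm I)$. Restoring the vertices of $I_2$ one at a time with Lemma \ref{LemTied}(2), we obtain
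$$\mu_C(\tau)\geq\gamma_{C\sm I_2}(\tau)\geq|I_1|+d+|\sigma|-|I|-|\tau|\geq d+m-|I|\geq d.$$
Since $\tau\succeq\pi_C$ and $\pi_C$ is critical, $\tau=\pi_C$. Hence $S_\pi\cap E_i=S_i$ is tight in $E_i$ for all $i\geq1$. By Lemma \ref{LemTight}(2), $S_\pi\sm E_0$ is a cut set, so $T\cup M$ is settled.
\end{proof}

With one more hypothesis, the cut set $T$ can be taken to be empty.

\begin{lemma}\label{LemKey}
Let $Y$ be as in Lemma \ref{LemChain}. Suppose that every $B$-separator still separates $B$ after $Y$ is completed. Then $Y$ contains a clique atom that separates $B$.
\end{lemma}
\begin{proof}
Choose $T$ and $M$ satisfying the conclusion of Lemma \ref{LemChain}, with $T$ minimal. Let $C$ be the component of $G\sm T$ that contains $B$ and $M$. Suppose that some $t\in T$ violates the hypothesis of Lemma \ref{LemSplit}. Since $T$ and $T\cup M$ are cut sets, $t$ is adjacent to exactly one component of $G\sm T$ other than $C$, and to exactly one component of $C\sm M$. Then $T\sm\{t\}$ is a settled cut set, and restoring $t$ only enlarges one component of $C\sm M$. By Lemma \ref{LemAtom}, we could replace $T$ by $T\sm\{t\}$, a contradiction.

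So Lemma \ref{LemSplit} applies, and the graph $C'$ obtained from $C$ by completing $M$ is unmixed. Let $F\subseteq S_\pi\cap C$. If $F$ separates $B$ in $C$, then it does so in $C'$, by hypothesis. If it does not, then $M\sm F$ lies in the component of $B$, so $C\sm F$ and $C'\sm F$ have the same components. Thus $\Gamma_\sigma(C')=\Gamma_\sigma(C)$ for all $\sigma\succeq\pi_C$, and $\pi_C$ is critical on $C'$.

If $C'\neq G$, then $S_\pi\cap C$ is a cut set of $C'$ by the choice of $G$. It is then tight in $C$. Since $T$ is settled, Lemma \ref{LemTight}(2) makes $S_\pi$ a cut set, which is false. So $C'=G$, that is, $T=\varnothing$ and $M$ is a clique.
\end{proof}

\begin{lemma}\label{LemMeets}
Every minimal $B$-separator meets a clique atom that separates $B$, and its vertices are tied to $B$.
\end{lemma}
\begin{proof}
Let $X$ be a clique atom that separates $B$, and let $E$ be a component of $G\sm X$ that meets $B$. If $F$ does not separate $B$, then the component of $B$ in $G\sm F$ contains an edge $\{b,z\}$ with $b\in X$ and $z\in E$. By Lemma \ref{LemNbr}(2), every vertex of $X\cup(E\cap N(X))$ is adjacent to $b$ or to $z$. So all these vertices are tied to $B$. By Lemma \ref{LemSep}, the second claim therefore follows from the first.

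Let $Q$ be the union of the clique atoms that separate $B$, and suppose that some $B$-separator misses $Q$. Then the induced graph on $B\cup Q$ has a component $D$ that meets $B$ and misses some $w\in B$. Let $E$ be the component of $G\sm(D\cup N(D))$ containing $w$, and put $Y=N(E)\subseteq N(D)$. The set $Y$ misses $B\cup Q$, separates $B$, and has two full components.

For each of our clique atoms $X\subseteq D$, the set $E\cup Y$ lies in one component of $G\sm X$, and this component meets $B$. Each vertex of $Y$ is adjacent to $B$ or to such an $X$, so it is tied to $B$. In particular, $Y\subseteq S_\pi$.

We check the hypothesis of Lemma \ref{LemKey} for a minimal $B$-separator $Z$. If $Z$ misses $D$, then $Y\sm Z$ already lies in one component of $G\sm Z$. Otherwise, $Z$ meets one of the clique atoms $X\subseteq D$. Then $Z=X$, or $Z$ has the form given in Lemma \ref{LemSep}. In both cases, $Z$ still separates $B$ after edges are added inside one component of $G\sm X$. So Lemma \ref{LemKey} shows that $Y$ meets $Q$, a contradiction.
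\end{proof}

\begin{lemma}\label{LemAll}
Every minimal $B$-separator is a clique atom.
\end{lemma}
\begin{proof}
Suppose that a minimal $B$-separator $Y$ is not a clique atom. By Lemmas \ref{LemMeets} and \ref{LemSep}, there are a clique atom $X$ separating $B$, a vertex $a\in X$, and a component $E$ of $G\sm X$ such that $Y=\{a\}\cup(E\cap N(b))$ for all $b\in X\sm\{a\}$.

The set $Y$ satisfies the hypotheses of Lemma \ref{LemChain}, but not the conclusion of Lemma \ref{LemKey}. So some minimal $B$-separator $Y'$ separates two vertices of $Y$. Then $Y'\neq X$, and $Y'\supseteq X\sm\{a\}$ because $Y\subseteq N(b)$ for all $b\in X\sm\{a\}$. By Lemma \ref{LemSep}, $X=\{a,b\}$ and $Y'=\{b\}\cup(E'\cap N(a))$ for a component $E'$ of $G\sm X$. Since $E\cup\{a\}$ is connected, $E'=E$. Thus
$$X=\{a,b\},\qquad Y=\{a\}\cup(E\cap N(b)),\qquad Y'=\{b\}\cup(E\cap N(a)).$$

Let $T_0$ be the set of vertices of $S_\pi$ that are tied to two blocks. Put
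$$\Lambda=\{F\subseteq S_\pi\sm T_0:F\cup T_0\in\Delta_\pi\}\quad\text{and}\quad\Lambda_0=\{F\in\Lambda:F\cap X=\varnothing\}.$$
A minimal nonface of $\Lambda$ is obtained by removing $T_0$ from a minimal separator of some block. By Lemma \ref{LemMeets}, which holds for every block, its vertices are tied to that block, and hence to no other. By Lemma \ref{LemTied}(1), it has at least two vertices. In particular, $a,b\notin T_0$, and the sets $P=Y\sm(T_0\cup X)$ and $P'=Y'\sm(T_0\cup X)$ are nonempty.

\emph{Claim: if a minimal nonface $Z$ of $\Lambda_0$ contains $p\in P$, then $Z\cap P=\{p\}$, $Z\sm\{p\}\subseteq P'$, and $Z$ is determined by $p$.}

By Lemma \ref{LemChain} and minimality, $Y=T\cup M$, where $T$ is settled and $M$ is an atom over $T$. By Lemma \ref{LemSettled}, $T\subseteq T_0$, so $a,p\in M$. The component $C\supseteq B$ of $G\sm T$ contains $M$ and $b$. Since $p$ is tied to $B$, the set $Z\cup T_0$ separates $B$. Choose a minimal $B$-separator $Z_1\subseteq(Z\cup T_0)\cap C$ of $C$. The minimality of $Z$ gives $Z_1\sm T_0=Z$.

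Now $a,b\notin Z_1$ and $M\subseteq N(b)$. So Lemma \ref{LemSep} gives $Z_1=\{p\}\cup(D\cap N(a))$ for a component $D$ of $C\sm M$. As $b\notin Z_1$, we have $b\notin D$, and so $D\subseteq E$. This proves the first two assertions. Every vertex of $T$ is adjacent to $b$, so $T\cup Z_1$ is a cut set. By Lemma \ref{LemNbr}(3), $p$ determines $D$, and hence $Z$. The claim is proved.

The claim also holds with $P$ and $P'$ exchanged. It follows that such a $Z$ is a pair $\{p,q\}$ with $q\notin P$, and that it is disjoint from every other minimal nonface of $\Lambda_0$.

Let $k=h(\Gamma_\pi)$. The projection of chain complexes from $\Delta_\pi$ to $\Gamma_\pi$ factors through $\{T_0\}*\Lambda$. So $H_k(\{T_0\}*\Lambda)\to H_k(\Gamma_\pi)$ is onto, by Lemma \ref{LemCrit}(2). By Lemma \ref{LemTied}(1), $H_k(\Gamma_\pi)$ embeds in $H_k(\{F\in\Gamma_\pi:a\in F\})$. Every member of $\Delta_\pi$ omits $a$ or $b$, so the same lemma and the Mayer-Vietoris sequence embed $H_k(\Gamma_\pi)$ in $H_{k-1}(\{F\in\Gamma_\pi:F\cap X=\varnothing\})$. Both maps commute with the projection from $\{T_0\}*\Lambda$. Hence neither the link of $a$ in $\Lambda$ nor $\Lambda_0$ is acyclic.

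In particular, $\Lambda_0$ is not a cone, so every $p\in P$ lies in one of its minimal nonfaces. Thus $\Lambda_0=\Omega*\Lambda_1$ for some complex $\Lambda_1$, where $\Omega$ is the boundary of a cross-polytope having $P$ as a facet. By Lemmas \ref{LemSep} and \ref{LemNbr}(3), the only minimal $B$-separators containing $a$ are $X$ and $Y$. So the link of $a$ in $\Lambda$ is
$$\{F\in\Lambda_0:P\not\subseteq F\}=(\Omega\sm\{P\})*\Lambda_1.$$
A sphere with one facet removed is acyclic, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCritical}]
By Lemma \ref{LemCrit}(2), $\Delta_\pi$ is not a cone. So every vertex of $S_\pi$ lies in a minimal separator of some block. By Lemmas \ref{LemAll} and \ref{LemUnion}, $S_\pi$ is a cut set. This contradicts the choice of $(G,\pi)$.
\end{proof}

\subsection{The depth formula}
It remains to show that a critical pattern comes from an irredundant pair.

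\begin{theorem}\label{ThmUnmixed}
Let $G$ be a connected graph on $[n]$ such that $\cJ_G$ is unmixed. Then
$$\Depth(R/\cJ_G)=n+1-\max\{|S\sm T|-r(T,S):(T,S)\text{ is irredundant}\}.$$
In particular, the depth and the projective dimension of $R/\cJ_G$ do not depend on $K$.
\end{theorem}
\begin{proof}
In an irredundant pair, $T$ is a cut set, so $c(T)=|T|+1$. Hence Theorem \ref{ThmBound} gives the inequality $\leq$.

For the converse, take a critical pattern $\pi$ that attains the maximum in Theorem \ref{ThmFormula}. By Proposition \ref{PropCritical}, $S=S_\pi$ is a cut set. Let $T$ be a minimal member of $\Gamma_\pi$. Restoring any vertex of $T$ joins two blocks, so $T$ is a cut set. By Lemma \ref{LemTight}(3), Remark \ref{RemPair} applies to $(T,S)$, and $\pi$ is the pattern described there. So $\Gamma_\pi=\{T\}*\Lambda$, where the minimal nonfaces of $\Lambda$ are the atoms $X_1,\ldots,X_r$. It suffices to verify Definition \ref{DefPair}(b), because then the depth is $n-\gamma(\pi)=n+1-|S\sm T|+r$.

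The atoms cover $S\sm T$, since $\Lambda$ is not a cone. Each $v\in S\sm T$ is adjacent to a terminal. By Lemma \ref{LemTied}(1), it is a vertex of $\Lambda$ and its link is not acyclic. In particular, $|X_i|\geq2$ for all $i$.

Let $X$ and $X'$ be two of the atoms, lying in the same component $C$ of $G\sm T$. We claim that $X$ meets only one component of $C\sm X'$. Otherwise, each of the $|X|+1$ full components of $C\sm X$ meets $X'$. Then $|X'|>|X|$ and $X'$ meets two components of $C\sm X$, so $|X|>|X'|$ by symmetry. This proves the claim. If $X'$ meets $X$, then Lemma \ref{LemSep}, applied to $B=C\sm S$, gives a vertex $a\in X$ and a component $E'$ of $C\sm X$ with
\begin{equation}\label{EqOverlap}
X'=\{a\}\cup(E'\cap N(b))\quad\text{for every }b\in X\sm\{a\}.
\end{equation}

Call $X_i$ \emph{covered} if it lies in the union of the other atoms, and suppose that a covered atom exists. Choose a covered atom $X\subseteq C$ and a component $E$ of $C\sm X$ with $|E|$ as large as possible. If another covered atom $X'$ meets $X$, then $E'=E$ in \eqref{EqOverlap}. Otherwise $E\cup(X\sm X')$ would lie in one component of $C\sm X'$.

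Two such atoms $X'$ and $X''$ cannot meet $X$ in different vertices $a$ and $b$. Indeed, $C\sm X'$ has a full component inside $E$, so $X''=\{b\}\cup(E\cap N(a))$ would meet two components of $C\sm X'$. Therefore there is $v\in X$ such that every vertex of $X\sm\{v\}$ lies in an atom that is not covered.

The link of $v$ consists of the sets that contain no $X_i\sm\{v\}$. Apply Lemma \ref{LemPrivate} to it, using the atoms that are not covered. The link then has the same homology as a family of its members that all contain $X\sm\{v\}$. There are no such members, so the link is acyclic. This contradiction shows that no atom is covered, which proves (b).
\end{proof}

Since $\dim(R/\cJ_G)=n+1$ for an unmixed graph, we recover the known description of the Cohen-Macaulay case.

\begin{corollary}[{\cite[Theorem 2.3]{BMS26}}]\label{CorCM}
Let $G$ be a connected graph. Then $R/\cJ_G$ is Cohen-Macaulay if and only if $\cJ_G$ is unmixed and every atom over every cut set is a single vertex.
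\end{corollary}
\begin{proof}
We may assume that $\cJ_G$ is unmixed. If $M$ is an atom over $T$, then $(T,T\cup M)$ is irredundant and contributes $|M|-1$ to the maximum. If all atoms are single vertices, then every irredundant pair contributes $0$.
\end{proof}

\begin{remark}
The condition on atoms is called strong accessibility. For unmixed graphs it is equivalent to accessibility \cite[Theorem 3.9]{BMRS25}. If $G$ is unmixed and not complete, then Lemma \ref{LemTight}(1) shows that its toughness $\min\{|S|/c(S):c(S)\geq2\}$ equals $\kappa(G)/(\kappa(G)+1)$. In the Cohen-Macaulay case $\kappa(G)=1$, and we obtain the value $\frac12$ of \cite{BN}.
\end{remark}

The next example shows that overlapping atoms are needed in the formula.

\begin{example}
Let $m\geq3$, and let $X$ and $X'$ be sets of size $m$ with one common vertex. Take the complete graph on $X\cup X'$. Add $m$ vertices with neighborhood $X$ and $m$ vertices with neighborhood $X'$, so that $n=4m-1$. The cut sets are $\varnothing$, $X$, $X'$, and $X\cup X'$, and $\cJ_G$ is unmixed. The pair $(\varnothing,X\cup X')$ contributes $2m-3$, and every other pair contributes at most $m-1$. Hence $\Depth(R/\cJ_G)=2m+3$, while the bound in \eqref{EqBN} is $3m+1$.
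\end{example}

\section{Dependence on the characteristic}

We end by showing that, without unmixedness, the depth can encode the regularity of any Stanley-Reisner ring. Let $\Theta$ be a simplicial complex with vertex set $[m]$, and let $q\geq1$. To form $G(\Theta,q)$, start with the complete graph on $\{0\}\cup[m]$. For each minimal nonface $Z$ of $\Theta$, add $q$ new vertices with neighborhood $Z$. The resulting graph is connected and chordal.

\begin{theorem}\label{ThmChar}
Let $G=G(\Theta,q)$ have $n$ vertices, and let $e(F)$ be the number of minimal nonfaces of $\Theta$ contained in $F\subseteq[m]$. Suppose that $|F|-q\,e(F)\leq\reg K[\Theta]$ for every nonface $F$, as happens when $q\geq m$. Then
$$\Depth(R/\cJ_G)=n+1-\reg K[\Theta].$$
\end{theorem}
\begin{proof}
Let $\pi$ be a pattern with $\gamma(\pi)>-\infty$. A vertex whose neighborhood is a clique must be a terminal, since otherwise $\Gamma_\pi$ is a cone. So $S_\pi\subseteq[m]$. For $F\subseteq[m]$, the graph $G\sm F$ has $1+q\,e(F)$ components, and each contains a terminal. Hence $|\pi|=1+q\,e(F)$ for all $F\in\Gamma_\pi$.

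If $|\pi|>1$, then the hypothesis gives $\gamma(\pi)\leq\reg K[\Theta]-1$. If $|\pi|=1$, then $\Gamma_\pi$ is the subcomplex of $\Theta$ induced on $S_\pi$, and every induced subcomplex arises in this way. By Hochster's formula \cite[Theorem 5.5.1]{BH}, the largest value of $h$ on these subcomplexes is $\reg K[\Theta]$. Theorem \ref{ThmFormula} now gives the result.
\end{proof}

\begin{example}\label{ExRP}
Let $\Theta$ be the six-vertex triangulation of the real projective plane. Its minimal nonfaces are ten triples, so $G=G(\Theta,1)$ has $17$ vertices. The regularity of $K[\Theta]$ is $3$ in characteristic $2$, and it is $2$ otherwise. A nonface of size $3$, $4$, $5$, or $6$ contains $1$, $2$, $5$, or $10$ minimal nonfaces, respectively. So Theorem \ref{ThmChar} applies, and
$$\Depth(R/\cJ_G)=\begin{cases}15&\text{if }\operatorname{char}K=2,\\16&\text{otherwise.}\end{cases}$$
Here $\kappa(G)=3$, so the right side of \eqref{EqBN} is $16$. Thus even equality in \eqref{EqBN} is not a property of the graph alone.
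\end{example}

\end{document}
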